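\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\vex}{vex}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{When Do Prediction Markets Rush, and When Do They Delay?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Waggoner related immediate and delayed aggregation in prediction markets to informational substitutes and complements.
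We characterize both phenomena exactly, for any number of traders and without their distinguishability assumption.
Strong substitutes are necessary and sufficient for immediate aggregation.
Strong complements turn out to be neither necessary nor sufficient for delay; the right condition is a different inequality, which we call anchored complements.
The characterizations concern limits of approximate equilibria, which always exist.
Exact perfect Bayesian equilibria need not: we give a market with three traders and four turns that has none.

For two traders we also solve the case of signals that are neither substitutes nor complements.
Equilibrium payoffs depend on the number of turns only through its parity.
When a truthful report always identifies the reporter's signal, there is an exact perfect Bayesian equilibrium in which the price moves at most three times.
\end{abstract}

\tableofcontents

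\section{Introduction and Overview}

\subsection{Motivation and challenge}
A trader who knows something about next week's weather can bet on it now or later.
Betting now puts her ahead of rivals who may know the same thing.
Waiting lets her combine her knowledge with whatever they give away.
The market is a timely forecaster only if traders take the first course, so we would like to know when they do.

\citet{CW} proposed an answer for markets run by a proper scoring rule.
Their main theorem concerns \emph{distinguishable} signals, meaning that different realizations lead to different posteriors.
It states that strict, strong substitutes make every Bayes-Nash equilibrium ``all-rush'', and that strict, strong complements make every perfect Bayesian equilibrium ``all-delay''.
It also states converses in which strictness is dropped.
The theorem does not say that equilibria exist, and it does not describe them when signals fall in neither class.
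For such signals, the known results treat the three-turn Alice-Bob-Alice market \citep{KS18,ACWX}.
The latter paper constructs approximate equilibria there and leaves Alice-Bob-Alice-Bob open.

The obstacle is that backward induction handles these games badly.
After a trader leaks part of her signal, what remains may be neither substitutes nor complements.
After a deviation, even a truthful report may hide the reporter's signal.
We therefore start from a different question: how much can each trader \emph{guarantee} for herself?
When the guarantees add up to everything the market can pay, they determine the equilibrium payoffs.

\subsection{This paper: summary and contributions}
There are four groups of results.
In the informal statements, ``equilibrium'' means a limit of $\epsilon$-equilibria in which a trader's last report identifies her signal.
These exist in every market.

\medskip\noindent$1$.~~
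We characterize immediate aggregation.
\begin{theorem*}[Informal]
Every market has an all-rush equilibrium if and only if signals are strong substitutes.
Every equilibrium of every market is all-rush if and only if they are strict, strong substitutes.
\end{theorem*}
No distinguishability is needed, and our strictness requirement is weaker than that of \citet{CW}.
Under strong substitutes there is also an exact all-rush Bayes-Nash equilibrium, in which each trader earns her marginal contribution no matter how the others behave.

\medskip\noindent$2$.~~
We characterize delay.
Say that signals are \emph{anchored complements} if leaking part of some signals never makes other signals less valuable than they were before the leak.
\begin{theorem*}[Informal]
The following are equivalent: signals are anchored complements; every market has an all-delay equilibrium; every equilibrium of every market has the all-delay payoffs.
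\end{theorem*}
This replaces the complements half of the theorem of \citet{CW}, which we show fails in both directions.
We also give a convexity condition that forces the all-delay timing, and not just the payoffs.

\medskip\noindent$3$.~~
We solve two-trader markets for all signals and all lengths.
\begin{theorem*}[Informal]
Let Alice and Bob alternate, with Alice last.
If Bob opens, he earns the stand-alone value of his signal.
If Alice opens, he earns the least value that his signal has after any garbling of hers is made public.
If truthful reports identify signals under all beliefs, an exact perfect Bayesian equilibrium exists.
\end{theorem*}

\noindent$4$.~~
We show that the passage to limits cannot be avoided in general.
\begin{theorem*}[Informal]
There is a market with three traders, four turns and independent, distinguishable binary signals that has no perfect Bayesian equilibrium.
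\end{theorem*}
\citet{CRV} record existence in prediction markets as an open question; for finite horizons the answer is negative.
We also answer a question of \citet[Section~6.2]{CW} on non-credible threats.
Under strict, strong substitutes they cannot prevent a rush, but under complements they can change both timing and payoffs.

\subsection{Outline}
Section~\ref{sec:defs} gives the definitions and their geometric forms.
Section~\ref{sec:markets} proves the characterizations and constructs equilibria.
Section~\ref{sec:examples} contains the counterexamples, and Section~\ref{sec:end} says what remains open.
Appendix~\ref{sec:related} reviews other work and the origins of our tools.

\section{Definitions and Foundations}\label{sec:defs}

\subsection{Setting}
An event $E$ and base signals $A_1,\dots,A_N$ take finitely many values and have a joint prior $P$.
A \emph{bundle} is a tuple of base signals, and $\bot$ is the empty bundle.
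We ignore values of a bundle that have probability zero.
Signals have \emph{full support} if every combination of their values has positive probability.
A \emph{garbling} $A'\preceq A$ is a random variable that, given $A$, is independent of $E$ and of all base signals.
We write $p_Y$ for the posterior on $E$ given $Y$.

Prices range over a compact convex set $Q\subseteq\Delta_E$ that has more than one point and contains every posterior given a bundle.
The scoring rule $S:Q\times E\to\R$ is continuous and strictly proper.\footnote{This covers the quadratic and spherical rules on the whole simplex. It covers the log rule, with $Q$ in the interior, when no realization of the signals rules out an outcome.}
Put
\[ S(p;q)=\E_{e\sim q}S(p,e),\qquad G(q)=S(q;q),\qquad D(q,p)=G(q)-S(p;q). \]
Thus $D$ is continuous, and positive unless $p=q$.
The \emph{value} of $Y$ is $\V(Y)=\E G(p_Y)$, and the \emph{marginal value} of $B$ given $Y$ is $\V(B\mid Y)=\V(Y,B)-\V(Y)$.
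If a random price $p$ is independent of $E$ given $Y$, then
\begin{equation}\label{eq:score}
 \E S(p,E)=\V(Y)-\E D(p_Y,p)\le \V(Y).
\end{equation}

\subsection{The definitions of substitutes and complements}
\begin{definition}[\citealp{CW}]
Signals are \emph{strong substitutes} if
\begin{equation}\label{eq:subs}
 \V(B\mid A')\ge \V(B\mid A)\qquad\text{for all disjoint bundles $A,B$ and all $A'\preceq A$.}
\end{equation}
They are \emph{strong complements} if the reverse inequality always holds.
\end{definition}
The original definition allows $A$ and $B$ to overlap when $A'$ contains the overlap; deleting the overlap from $B$ gives the form above.
We call the substitutes \emph{strict} if \eqref{eq:subs} is strict whenever $B\ne\bot$ and $\V(A')<\V(A)$.
Chen and Waggoner ask for more, namely strictness whenever $A'$ fails to determine $A$.

Both notions compare a partial leak with full disclosure.
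To understand delay we must compare it with silence.
\begin{definition}
Signals are \emph{anchored complements} if
\begin{equation}\label{eq:comps}
 \V(B\mid K,A')\ge \V(B\mid K)\qquad\text{for all disjoint bundles $K,A,B$ and all $A'\preceq (K,A)$.}
\end{equation}
\end{definition}

\subsection{Characterizations}\label{sec:geometry}
Fix disjoint bundles $A$ and $B$.
A \emph{belief} is a distribution $\mu$ on the values of $A$.
It is combined with the true conditional law of $(B,E)$ given $A$, and so determines posteriors $p_\mu$ and $p_{\mu,b}$.
The marginal value of $B$ at $\mu$ is
\[ f(\mu)=\E_\mu G(p_{\mu,B})-G(p_\mu). \]
A \emph{reply} $r$ assigns a price to each value of $B$.
Its profit against the price $p$, given $A=a$, is
\[ \pi_a(p,r)=\E\bigl[S(r(B),E)-S(p,E)\mid A=a\bigr]. \]
By strict properness,
\begin{equation}\label{eq:max}
 \max_r\ \ip{\mu}{\pi(p,r)}=f(\mu)+D(p_\mu,p).
\end{equation}
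The maximum is attained by $r_\mu(b)=p_{\mu,b}$, uniquely so on the values $b$ that have positive probability under $\mu$.
The function $f$ is Lipschitz, because each of its two terms is a maximum of uniformly bounded linear functions of $\mu$.
Let $\vex f$ be its convex envelope, $\mu^0$ the prior of $A$, and $\delta_a$ the point mass at $a$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] $\V(B\mid A')\ge\V(B\mid A)$ for all $A'\preceq A$ if and only if $f(\mu)\ge\sum_a\mu_af(\delta_a)$ for all $\mu$.
\item[(b)] $\min_{A'\preceq A}\V(B\mid A')=\vex f(\mu^0)$. Also, $\vex f$ has a supporting hyperplane at every belief.
\item[(c)] The set of pairs $(\V(A'),\V(B\mid A'))$ is compact, and each pair is attained by a finite-valued garbling.
\end{enumerate}
\end{lemma}
\begin{proof}
A garbling induces a random belief $\mu$ with mean $\mu^0$, and then $\V(A')=\E G(p_\mu)$ and $\V(B\mid A')=\E f(\mu)$.
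Every random belief with mean $\mu^0$ arises in this way \citep{AM}.
With Carath\'eodory's theorem this gives (c) and the formula in (b).
For ``if'' in (a), take expectations.
For ``only if'', use the decomposition $\mu^0=\eta\mu+\sum_a(\mu^0_a-\eta\mu_a)\delta_a$ with $\eta>0$ small.

For the supporting hyperplane at $\mu$, first take one within the face that has $\mu$ in its relative interior.
Then give it a large negative value at every other vertex.
It stays below $f$ because $f$ is Lipschitz.
\end{proof}

So strong substitutes place $f$ above the hyperplane through its values at the vertices, and strong complements place it below.
Anchored complements ask instead that $f$ have a supporting hyperplane at the prior.
The next lemma turns any hyperplane below $f$ into a way of trading that needs no knowledge of how the current price came about.

\begin{lemma}[Safe replies]\label{lem:safe}
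Suppose $f(\mu)\ge\ip{\mu}{\ell}$ for all $\mu$.
Then there are replies $r_p$, Borel in $p\in Q$, such that $\pi_a(p,r_p)\ge\ell_a$ for all $p$ and $a$.
If $(A,B)$ has full support, one may take $r_p=r_\mu$ for any minimizer $\mu$ of
\[ \Phi_p(\mu)=f(\mu)+D(p_\mu,p)-\ip{\mu}{\ell}. \]
This reply does not depend on the minimizer chosen, and it is continuous in $p$.
\end{lemma}
\begin{proof}
By \eqref{eq:max}, $\Phi_p(\mu)=\max_r\ip{\mu}{\pi(p,r)-\ell}$, and $\Phi_p\ge0$ by assumption.
Let $\Lambda$ be a compact convex set of beliefs, each of which gives every $b$ positive probability, and let $\mu$ minimize $\Phi_p$ on $\Lambda$.
The maximizing reply at $\mu$ is unique.
By Danskin's envelope theorem, the derivative of $\Phi_p$ at $\mu$ toward $\nu$ is therefore $\ip{\nu-\mu}{\pi(p,r_\mu)-\ell}$.
Hence
\begin{equation}\label{eq:saddle}
 \ip{\nu}{\pi(p,r_\mu)-\ell}\ge\Phi_p(\mu)\ge0\qquad\text{for all }\nu\in\Lambda.
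\end{equation}
Take $\Lambda=\{\mu:\mu_a\ge\eta\text{ for all }a\}$, let $\eta\to0$, and let $r_p$ be a limit point of the replies.
The pairs $(p,r)$ with $\pi(p,r)\ge\ell$ form a compact set, so the choice can be made Borel.\footnote{We use the Arsenin--Kunugui theorem throughout: a Borel set with nonempty $\sigma$-compact sections, in a product of standard Borel and Euclidean spaces, contains the graph of a Borel function \citep[Theorem~18.18]{Kechris}.}

Under full support take $\Lambda$ to be the whole simplex.
If $\nu$ is another minimizer, \eqref{eq:saddle} shows that $r_\mu$ attains the maximum defining $\Phi_p(\nu)$, so $r_\mu=r_\nu$.
Thus $p\mapsto r_p$ is a function with a closed graph, and it is continuous.
\end{proof}

\begin{lemma}\label{lem:tangent}
If $f$ is convex, then $f(\nu)\ge\ip{\nu}{\pi(p_\mu,r_\mu)}$ for all $\mu,\nu$, with equality at $\nu=\mu$.
This remains true if $B$ takes infinitely many values.
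\end{lemma}
\begin{proof}
Let $\lambda=(1-\eta)\mu+\eta\nu$.
Convexity and two uses of \eqref{eq:max} give
\[ (1-\eta)f(\mu)+\eta f(\nu)\ge f(\lambda)\ge\ip{\lambda}{\pi(p_\lambda,r_\mu)}\ge(1-\eta)f(\mu)+\eta\ip{\nu}{\pi(p_\lambda,r_\mu)}. \]
Cancel, divide by $\eta$, and let $\eta\to0$.
\end{proof}

\section{Equilibria of Prediction Markets}\label{sec:markets}

\subsection{The market game}
A \emph{market} has traders $1,\dots,n$, who privately observe disjoint nonempty bundles $X_1,\dots,X_n$, and a trading order $i_1,\dots,i_T$.
Every trader appears in the order, never twice in a row.
The price starts at the prior $p^0$ of $E$.
At turn $t$, trader $i_t$ sees all past prices, reports $p^t\in Q$, and earns $S(p^t,E)-S(p^{t-1},E)$.
She \emph{passes} if $p^t=p^{t-1}$.
Strategies are Borel and may use private randomness.
Write $U_i$ for trader $i$'s expected payoff and $s_t=\E S(p^t,E)$.

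\paragraph{Equilibrium.}
In an \emph{$\epsilon$-BNE}, no trader can gain more than $\epsilon$ by changing her strategy.
In an \emph{$\epsilon$-PBE}, this holds after every history and for every value of her signal, under her beliefs at that point.
Beliefs start from the prior, are unaffected by one's own reports, and follow Bayes' rule wherever it applies.
When the traders' signals have full support, we also require the usual common form \citep{FT}.
That is, each history carries nonzero \emph{weights} $w_j\ge0$ on the values of each $X_j$, changed only by $j$'s reports, and trader $i$ updates from the prior reweighted by $\prod_{j\ne i}w_j(x_j)$.
BNE and PBE refer to $\epsilon=0$.

A strategy profile is \emph{transparent} if the signal of each trader, other than the one who closes the market, can be decoded from the history through her last turn.
The decoding must be Borel, and almost surely correct whatever was reported before that turn.
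A market is \emph{separated} if the traders' signals have full support and, for all weights on the other traders, different values of $X_i$ give trader $i$ different posteriors.
In a PBE a trader reports her posterior at her last turn, so every PBE of a separated market is transparent.

An \emph{outcome} is a joint law of $E$, the signals and the prices.
Outcomes form a compact set under weak convergence, and payoffs are continuous on it.
\begin{definition}
A \emph{Nash outcome} is a limit of outcomes of $\epsilon$-BNE as $\epsilon\to0$.
A \emph{perfect outcome} is a limit of outcomes of transparent $\epsilon$-PBE as $\epsilon\to0$.
\end{definition}
Every BNE gives a Nash outcome, every transparent PBE gives a perfect outcome, and perfect outcomes are Nash outcomes.

\paragraph{Schedules.}
Under the \emph{arrival schedule}, $\theta_i$ is trader $i$'s first turn.
Under the \emph{departure schedule}, it is her last turn.
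In either case we number the traders so that $\theta_1<\dots<\theta_n$, and set $\theta_0=0$ and $\theta_{n+1}=T+1$.
Trader $i$'s \emph{marginal contribution} is $m_i=\V(X_i\mid X_{<i})$.
By \eqref{eq:score}, every profile satisfies
\begin{equation}\label{eq:total}
 \sum_iU_i=s_T-\V(\bot)\le\sum_im_i.
\end{equation}
In the \emph{canonical} outcome of a schedule, each trader $i$ reports $p_{X_{\le i}}$ at $\theta_i$ and passes at all her other turns.

\medskip
Three lemmas do most of the work.
The first, applied to the actual payoffs, shows that every market has a perfect outcome.
We allow other payoffs in order to select among equilibria.

\begin{lemma}[Existence]\label{lem:exist}
Replace each trader's payoff by any continuous function $v_i$ of $E$ and the prices up to her last turn.
For every $\epsilon>0$, the resulting game has a transparent $\epsilon$-PBE.
\end{lemma}
\begin{proof}
Let $F$ be a finite $\gamma$-net of $Q$.
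Consider the finite game in which every report lies in $F$.
At her last turn a trader also publicly names a value of her signal, and she pays a fine if it is false.
This game has perfect recall, so it has a sequential equilibrium \citep{KW}.
In it all names are true after every history, because nothing that follows a trader's last turn affects $v_i$.

Encode the last-turn actions $(q,\hat x)$ injectively as prices within $\gamma$ of $q$.
Decode every other price as a nearest point of $F$, with an arbitrary name at a last turn.
In the market, let each trader decode the history, adopt the beliefs and strategy of the finite game, and encode her action.
This profile is transparent, and its beliefs have the required form.

Any deviation in the market decodes to a deviation in the finite game, in which the deviator's final name may be corrected without affecting $v_i$.
Decoding moves each price by at most $\gamma$.
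Since $v_i$ is uniformly continuous, the deviation gains at most $\epsilon$ once $\gamma$ is small.
\end{proof}

\begin{lemma}[Guarantees]\label{lem:guar}
Assume one of the following.
\begin{enumerate}
\item[(R)] Signals are strong substitutes, and we use the arrival schedule.
\item[(D)] Signals are anchored complements, we use the departure schedule, and we consider transparent profiles.
\end{enumerate}
Then against any such profile, trader $i$ earns at least $m_i$ by reporting her posterior at $\theta_i$ and passing otherwise.
Every such $\epsilon$-BNE has $m_i-\epsilon\le U_i\le m_i+(n-1)\epsilon$.
The canonical outcome is a perfect outcome.
\end{lemma}
\begin{proof}
Let $H$ be the history before $\theta_i$ when $i$ plays as described.
She earns $\V(H,X_i)-s_{\theta_i-1}$, which is at least $\V(X_i\mid H)$ by \eqref{eq:score}.
In case (R), $H\preceq X_{<i}$, and \eqref{eq:subs} gives $\V(X_i\mid H)\ge m_i$.
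In case (D), her earlier reports do not depend on her signal, so $H\preceq(X_{<i},X_{>i})$.
By transparency $H$ determines $X_{<i}$, and \eqref{eq:comps} gives the same bound.
The bounds on $U_i$ now follow from \eqref{eq:total}.

For the last claim, let $c_i$ be the sum of $\|p^t-p^{t-1}\|$ over $i$'s turns other than $\theta_i$, and fine her $\eta c_i$.
Take a transparent $\eta^2$-PBE of the fined game.
It is an $O(\eta)$-PBE of the market.
The strategy above pays no fine, so $U_i-\eta\E c_i\ge m_i-\eta^2$.
Summing and using \eqref{eq:total} gives $\sum_i\E c_i\le n\eta$.
As $\eta\to0$, therefore, all turns other than the $\theta_i$ become passes, $U_i\to m_i$, and $s_{\theta_i}\to\V(X_{\le i})$.

In case (R), $p^{\theta_i}\preceq X_{\le i}$, so \eqref{eq:score} gives $\E D(p_{X_{\le i}},p^{\theta_i})\to0$.
In case (D), let $Y$ be everything $i$ knows at $\theta_i$; it determines $X_{\le i}$.
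That turn is her last and is not fined, so $\V(Y)-s_{\theta_i}=\E D(p_Y,p^{\theta_i})\le\eta^2$.
Hence also $\E D(p_Y,p_{X_{\le i}})=\V(Y)-\V(X_{\le i})\to0$.
In both cases $p^{\theta_i}-p_{X_{\le i}}\to0$ in probability.
\end{proof}

\begin{lemma}[Leaking]\label{lem:leak}
Let Alice and Bob hold $A$ and $B$ and alternate, with Alice taking the first and the last of these turns.
If $K\ne\bot$, let a third trader holding $K$ trade once before them.
For any $A'\preceq(K,A)$, against any transparent profile, Alice can earn at least $\V(A,B\mid K)-\V(B\mid K,A')$ with a strategy whose first report is $p_{K,A'}$.
\end{lemma}
\begin{proof}
She decodes $K$, reports $p_{K,A'}$, and passes until her last turn.
Then she decodes $B$ and reports $p_{K,A,B}$.
By \eqref{eq:score}, the prices before her first and last turns have expected scores at most $\V(K)$ and $\V(K,A',B)$.
So she earns at least $\V(K,A')-\V(K)+\V(K,A,B)-\V(K,A',B)$.
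\end{proof}

\subsection{Substitutes and ``all-rush''}
In this subsection we use the arrival schedule.
\begin{definition}
An outcome is \emph{all-rush} if each trader $i$ almost surely reports $p_{X_{\le i}}$ at her last turn before $\theta_{i+1}$.
\end{definition}
This implies the all-rush property of \citet{CW}: the report is truthful, and it also pools the information of everyone who has arrived.

\begin{theorem}\label{thm:rush}
The following are equivalent.
\begin{enumerate}
\item[(i)] Signals are strong substitutes.
\item[(ii)] In every market, every Nash outcome pays each trader $m_i$.
\item[(iii)] In every market, some perfect outcome is all-rush.
\end{enumerate}
When they hold, every market has an exact BNE with the canonical outcome, in which trader $i$'s strategy earns at least $m_i$ against all strategies of the others.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:guar} shows that (i) implies (ii) and (iii).
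Suppose (i) fails, so $\V(B\mid A')<\V(B\mid A)$ for some $A,B,A'$.
By Lemma~\ref{lem:leak}, every perfect outcome of the Alice-Bob-Alice market pays Alice more than $m_1=\V(A\mid\bot)$.
An all-rush outcome pays her at most $m_1$.
Since perfect outcomes exist, both (ii) and (iii) fail.

Now assume (i).
By Lemma~\ref{lem:split}(a), we may apply Lemma~\ref{lem:safe} with $A=X_{<i}$, $B=X_i$ and $\ell_a=f(\delta_a)$.
Let trader $i$ report $r_p(X_i)$ at $\theta_i$, where $p$ is the current price, and pass otherwise.
Whatever the others do, $p\preceq X_{<i}$, so she earns at least $\E\ell_{X_{<i}}=m_i$.
If everyone plays this way, \eqref{eq:total} shows that a lone deviator earns at most her marginal contribution.
So the profile is a BNE with $U_i=m_i$.
Then $s_{\theta_i}=\V(X_{\le i})$, and \eqref{eq:score} shows that the outcome is canonical.
\end{proof}

\begin{theorem}\label{thm:strict}
The following are equivalent.
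\begin{enumerate}
\item[(i)] Signals are strict, strong substitutes.
\item[(ii)] In every market, every Nash outcome is all-rush.
\item[(iii)] In every market, every perfect outcome is all-rush.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and take a sequence of $\epsilon$-BNE with $\epsilon\to0$.
By Lemma~\ref{lem:guar}, $U_i\to m_i$, and so $s_T\to\V(X_{\le n})$.
Let $H_i\preceq X_{<i}$ be the history before $\theta_i$.
Trader $i$ could report her posterior at $\theta_i$ and pass afterward, so
\[ U_i+\epsilon\ge m_i+\bigl[\V(X_i\mid H_i)-m_i\bigr]+\bigl[\V(H_i)-s_{\theta_i-1}\bigr]. \]
Both brackets are nonnegative, so both tend to zero.
Strictness and Lemma~\ref{lem:split}(c) then give $\V(H_i)\to\V(X_{<i})$.
Consequently
\[ s_{\theta_i-1}\to\V(X_{<i}),\qquad \V(H_i,X_i)\to\V(X_{\le i}). \]

Fix $i$.
For $j\le i$, let $R_j$ be trader $j$'s expected profit from turn $\theta_{i+1}$ onward.
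She could pass at those turns, so $R_j\ge-\epsilon$.
Also $\sum_{j\le i}R_j=s_T-s_{\theta_{i+1}-1}-\sum_{j>i}U_j\to0$, so $R_i\to0$.
Let $t$ be $i$'s last turn before $\theta_{i+1}$.
She could report $p_{H_i,X_i}$ at $t$ and pass afterward, so $\V(H_i,X_i)-s_t-R_i\le\epsilon$.
Since $p^t\preceq X_{\le i}$, \eqref{eq:score} gives $\E D(p_{X_{\le i}},p^t)\to0$.
This proves (ii), which implies (iii).

Assume (iii).
Perfect outcomes exist, so signals are strong substitutes by Theorem~\ref{thm:rush}.
Suppose $\V(B\mid A')=\V(B\mid A)$ with $B\ne\bot$ and $\V(A')<\V(A)$.
In the Alice-Bob-Alice market, subtract $\eta S(p^1,E)$ from Alice's payoff and take a transparent $\eta^2$-PBE.
Lemmas~\ref{lem:leak} and~\ref{lem:guar} give
\[ U_1-\eta s_1\ge m_1-\eta\V(A')-\eta^2,\qquad U_2\ge m_2-\eta^2. \]
With \eqref{eq:total}, these imply $s_1\le\V(A')+2\eta$.
Letting $\eta\to0$ yields a perfect outcome with $s_1<\V(A)$, which is not all-rush.
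\end{proof}

For an exact BNE, the proof that (i) implies (ii) uses no continuity, only strict properness and finite expected scores.
It also allows overlapping bundles, provided each trader brings a new signal: let $X_i$ denote her new signals.\footnote{Some such proviso is needed. If trader 2 knows nothing, then in the order $1,2,1$ trader 1 loses nothing by waiting.}

\subsection{Complements and ``all-delay''}
In this subsection we use the departure schedule.
\begin{definition}
An outcome is \emph{all-delay} if, almost surely, each trader $i$ passes at all her turns before $\theta_{i-1}$ and reports $p_{X_{\le i}}$ at $\theta_i$.
\end{definition}

\begin{theorem}\label{thm:delay}
The following are equivalent.
\begin{enumerate}
\item[(i)] Signals are anchored complements.
\item[(ii)] In every market, every perfect outcome pays each trader $m_i$.
\item[(iii)] In every market, some perfect outcome is all-delay.
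\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:guar} shows that (i) implies (ii) and (iii).
Suppose $\V(B\mid K,A')<\V(B\mid K)$; then $A$ and $B$ are nonempty.
Consider the market of Lemma~\ref{lem:leak} in which Bob has one turn.
Every perfect outcome pays Alice more than $\V(A\mid K,B)$.
That amount is her marginal contribution, and it is what an all-delay outcome pays her.
So (ii) and (iii) fail.
\end{proof}

Theorem~\ref{thm:delay} leaves room for other equilibria with the same payoffs and different timing.
The following condition excludes them.

\begin{definition}
Let the signals have full support.
Take disjoint bundles $K,A,B$ with $B\neq\bot$, a value $k$ of $K$, and a garbling $C\preceq A$.
Given $K=k$, let $g(\beta)$ be the marginal value of $C$ at the belief $\beta$ about $B$, as in Section~\ref{sec:geometry}.
Signals are \emph{convex complements} if every such $g$ is convex.
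They are \emph{nondegenerate} if $g$ is affine only when it is identically zero.
\end{definition}
Convex complements are anchored complements.
Indeed, Jensen's inequality at the prior gives $\V(A'\mid K)\le\V(A'\mid K,B)$, which rearranges to \eqref{eq:comps}.
Independent signals are convex complements whenever $D$ is jointly convex, as it is for the log and quadratic rules.
In that case $g(\beta)=\E D(p_{\beta,C},p_\beta)$, both posteriors are linear in $\beta$, and the law of $C$ does not depend on $\beta$.

\begin{theorem}\label{thm:timing}
If signals are nondegenerate convex complements, then in every market every transparent BNE is all-delay.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:guar}, every trader earns exactly her marginal contribution.
It suffices to prove the statement about passing, because trader $i$ then knows exactly $X_{\le i}$ at her last turn.
Suppose it fails.
Let $t$ be the first turn at which some trader $i$ moves the price before $\theta_{i-1}$ with positive probability.
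Choose $j<i$ with $\theta_{j-1}<t<\theta_j$, and put $K=X_{<j}$, $B=X_j$ and $A=X_{>j}$.

The history $H$ before $t$ determines $K$ and is a garbling of $(K,B)$.
We have $p^{\theta_{j-1}}=p_K$, and between $\theta_{j-1}$ and $t$ only $j$ has moved the price.
Moreover $p^{t-1}=p_H$.
Otherwise $i$ could profit by reporting $p_H$ at $t$, and still collect $m_i$ at $\theta_i$: that report does not depend on her signal, so the proof of Lemma~\ref{lem:guar} applies.

Fix a history $H=h$, with value $k$ of $K$ and posterior $\beta$ on $B$.
Let $j$ pass from $t$ until $\theta_j$ and then report her posterior.
Let $C$ be the list of prices from turn $t$ to turn $\theta_j-1$, and let $r(C)$ be its last entry.
Given $h$, $C$ is a garbling of $A$.
Let $g$ and $\pi$ be as in Section~\ref{sec:geometry} for beliefs about $B$ and replies based on $C$.
If $j$ holds $b$, brings about $h$, and continues in this way, her total expected payoff is
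\[ D(p_{k,b},p_k)+\Gamma_b(h),\qquad\text{where }\Gamma_b(h)=g(\delta_b)-\pi_b(p_\beta,r). \]
The first term has expectation $m_j$.
So no way of bringing about $H$ can give $\Gamma_B(H)$ a positive expectation.

First let her generate $H$ as in equilibrium.
By \eqref{eq:max} and convexity,
\begin{equation}\label{eq:gamma}
 \sum_b\beta_b\Gamma_b(h)\ge\sum_b\beta_bg(\delta_b)-g(\beta)\ge0.
\end{equation}
Equality must hold for almost every $h$, so $r=r_\beta$ almost surely.
By full support, this holds given any value of $B$.
Lemma~\ref{lem:tangent} now gives $\Gamma_b(h)\ge0$ for every $b$.

Next let her draw a fake signal from the law of $B$ given $k$, just after $\theta_{j-1}$, and use it in place of her own until $t$.
Then $H$ has its equilibrium law, but $B$ is independent of $H$ given $K$.
Hence $\Gamma_b(h)=0$ for every $b$ and almost every $h$.
So the convex function $g$ meets the hyperplane of Lemma~\ref{lem:tangent} at every vertex, and it is affine.
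By nondegeneracy it is zero.
Thus $p_{\beta,C}=p_\beta$, and in particular $p_{H,p^t}=p_H=p^{t-1}$.

It remains to see that $p^t=p_{H,p^t}$, which contradicts the choice of $t$.
If $t+1=\theta_j$, this is the identity $r=r_\beta$.
Otherwise the trader at $t+1$ could report $p_{H,p^t}$ and earn $\E D(p_{H,p^t},p^t)$ on top of her marginal contribution.
For a trader after $j$, the argument is the one used for $i$ above.
For $j$ herself, insert this report into her first deviation; \eqref{eq:gamma} holds for the resulting $C$ too.
\end{proof}

\subsection{Two traders with arbitrary signals}
Let Alice and Bob hold $A$ and $B$ and alternate for $T\ge2$ turns, with Alice last.
Put
\[ U^*=\begin{cases}\V(B\mid\bot)&\text{if $T$ is even},\\ \min_{A'\preceq A}\V(B\mid A')&\text{if $T$ is odd}.\end{cases} \]

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(a)] Every perfect outcome pays Bob $U^*$ and Alice $\V(A,B\mid\bot)-U^*$.
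If $T$ is odd, then in every transparent BNE Alice's opening price is a garbling that attains the minimum.
\item[(b)] If the market is separated, it has a PBE with the following play.
If $T$ is odd, Alice opens with $p_{A'}$, for any chosen finite-valued minimizer $A'$.
Bob reports his posterior at his first turn, and Alice reports $p_{A,B}$ at turn $T$.
All other turns are passes.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (a)]
Bob can report his posterior at his first turn and pass afterward.
This earns $\V(B\mid\bot)$ if $T$ is even, and at least $\V(B\mid p^1)\ge U^*$ if $T$ is odd.
If $T$ is even, Alice can pass until turn $T$.
The price is then a garbling of $B$, and she has decoded $B$, so she earns at least $\V(A\mid B)$.
If $T$ is odd, she uses Lemma~\ref{lem:leak} with a minimizer.
In both cases the two guarantees sum to the bound in \eqref{eq:total}, which proves both claims.
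\end{proof}

\begin{proof}[Proof of (b)]
Write $\alpha$ and $\beta$ for the weights on $A$ and $B$; they start out uniform.
Bob always reports his posterior $p_{\alpha,b}$, and Alice reports hers at turn $T$.
We must specify Alice's other reports and the beliefs after every report.

\emph{Plans.}
Define
\[ \kappa_b(\alpha,q)=\max_{q'\in Q}\sum_a\alpha_aP(a,b)\bigl[S(q';p_{a,b})-S(q;p_{a,b})\bigr]. \]
Up to the factor $\sum_a\alpha_aP(a,b)$, this is what Bob can earn against the price $q$ when he holds $b$.
It is continuous, and sublinear in $\alpha$.
A \emph{plan} at $\alpha$ is a finite list of pairs $(\alpha^c,q^c)$, with nonzero weights $\alpha^c$ summing to $\alpha$ and distinct prices $q^c$.
Its \emph{cost} is the vector $\sum_c\kappa(\alpha^c,q^c)$.

Let $Z$ be the set of costs when prices may repeat.
With weights normalized to sum to one, $Z$ is the slice at $\alpha$ of the convex hull of the compact set $\{(\alpha',\kappa(\alpha',q))\}$.
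So $Z$ is compact and convex, and lists of bounded length suffice.
Merging pairs with equal prices never raises a coordinate of the cost.
Hence every Pareto-minimal point of $Z$ is the cost of a plan.
Call a plan \emph{$\beta$-optimal} if its cost minimizes $\ip{\beta}{\cdot}$ over $Z$.

\emph{After Bob reports $p$.}
If $p=p_{\alpha,b}$ for some $b$, that $b$ is unique by separation.
Set $\beta=\delta_b$ and take the plan $(\alpha,p)$, which is a pass.
Otherwise choose a Pareto-minimal point of $Z$ that is at most $\kappa(\alpha,p)$ in every coordinate.
By the separating hyperplane theorem, it minimizes $\ip{\beta}{\cdot}$ over $Z$ for some nonzero $\beta\ge0$.
Take these weights, and a plan with that cost.
In both cases the plan is $\beta$-optimal and
\begin{equation}\label{eq:cost}
 \text{its cost is at most $\kappa(\alpha,p)$ in every coordinate.}
\end{equation}
If Alice opens the market, take the plan given by $A'$, with equal prices merged.

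\emph{At Alice's turns before $T$.}
Reweight the prior by $\beta$, discard the values of $B$ with weight zero, and form $f$ and $\pi$ for the result.
Weights $\alpha'$ correspond to the belief $\mu'_a\propto\alpha'_a\sum_b\beta_bP(a,b)$.
By \eqref{eq:max},
\[ \ip{\beta}{\kappa(\alpha',q)}=\Bigl(\sum_{a,b}\alpha'_a\beta_bP(a,b)\Bigr)\bigl(f(\mu')+D(p_{\mu'},q)\bigr). \]
So a plan is $\beta$-optimal exactly when $q^c=p_{\mu^c}$ for all $c$ and the beliefs $\mu^c$ attain $\vex f$ at the current belief.
In particular the opening plan is $\beta$-optimal.
Let $\ell$ support $\vex f$ at the current belief, by Lemma~\ref{lem:split}(b).
Then $f(\mu^c)=\ip{\mu^c}{\ell}$, so $\mu^c$ minimizes $\Phi_{q^c}$, with value zero.
After a report $p=p_{\alpha,b}$ we have $f\equiv0$, and we take $\ell=0$.

When Alice reports $q$, let her new weights correspond to a minimizer of $\Phi_q$, choosing $\mu^c$ if $q=q^c$.
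By Lemma~\ref{lem:safe}, $\pi_a(q,r_q)$ is continuous in $q$ and at least $\ell_a$.
It equals $\ell_a$ at $q^c$ whenever $\alpha^c_a>0$, because $\ip{\mu^c}{\pi(q^c,r_{q^c})-\ell}=0$.
If $\alpha_a>0$, type $a$ reports $q^c$ with probability $\alpha^c_a/\alpha_a$.
If $\alpha_a=0$, she reports a minimizer of $\pi_a(q,r_q)$.
After a report $p=p_{\alpha,b}$, passing gives $\pi_a=0$ for every $a$, and we let every type pass.

These beliefs obey Bayes' rule.
The properties required of $\beta$, the plan and $\ell$ are finitely many open conditions together with closed ones, on a bounded number of real parameters.
So they can be chosen in a Borel way, as can the minimizers.

\emph{Incentives.}
The horizon is finite, so it is enough to check deviations at a single turn.
Reports at last turns are optimal.
Suppose Alice, holding $a$, reports $q$ at an earlier turn.
Bob replies $r_q(B)$, which reveals $B$, and the price stays there until she reports $p_{A,B}$.
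Her payoff is a constant minus $\pi_a(q,r_q)$, and her prescribed reports maximize it.

Suppose Bob, holding $b$, reports $p$ at a turn before his last.
If he is truthful, he earns nothing afterward.
Otherwise he gives up $\kappa_b(\alpha,p)$ now, up to the factor above.
At his next turn he recovers the $b$th coordinate of the cost of Alice's plan, and after that he earns nothing.
By \eqref{eq:cost} he does not gain.
\end{proof}

\begin{corollary}\label{cor:two}
A separated two-trader market has an all-rush PBE if and only if $T$ is even or $A'=A$ is a minimizer.
It has an all-delay PBE if and only if $T$ is even or $A'=\bot$ is a minimizer.
\end{corollary}
\begin{proof}
Sufficiency is part (b).
Necessity is the second claim of part (a), since $p_A$ determines $A$ by separation.
\end{proof}

\subsection{Exact equilibria with many traders}
With more traders we obtain exact PBE when the hypothesis survives changes of belief.

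\begin{proposition}\label{prop:many}
Take a separated market, and regard $X_1,\dots,X_n$ as the base signals.
If they are strong substitutes whenever the prior is reweighted by $\prod_jw_j(x_j)$ with positive weights, there is an all-rush PBE.
If they are anchored complements under all these reweightings, there is an all-delay PBE.
\end{proposition}
\begin{proof}
In the rush case, every trader always reports her posterior.
In the delay case, she does so at her last turn, and at earlier turns she reports the posterior of an outsider who uses the current weights.
When a trader who should report her posterior reports that of some value $a$, her weights become $\delta_a$.
After any other report at a last turn, they are arbitrary.

Consider a turn of $i$ that is not her last.
Let $B$ be the signals of the other traders who will report their posteriors before $i$'s next turn (rush) or before her last turn (delay).
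Form $f$ and $\pi$ for $A=X_i$ and $B$, under the current weights on the other traders.
In the rush case put $\ell_a=f(\delta_a)$.
In the delay case put $\ell=\pi(p_\mu,r_\mu)$, where $\mu$ is the current belief about $X_i$.

We claim that $f(\nu)\ge\ip{\nu}{\ell}$ for all $\nu$.
In the rush case this is Lemma~\ref{lem:split}(a).
In the delay case, varying $w_i$ shows that $f$ has a supporting hyperplane at every interior belief, so $f$ is convex and Lemma~\ref{lem:tangent} applies.
The inequality in (a) and convexity both extend from positive to nonnegative weights by continuity.

After $i$ reports $p$, let the belief about $X_i$ be a Borel choice of minimizer of $\Phi_p$.
Choose $\delta_a$ if $p=p_{\delta_a}$ in the rush case, and $\mu$ if $p=p_\mu$ in the delay case.
If she holds $a$ and follows her strategy afterward, her only further profit comes from moving the price from $r_p(B)$ to $p_{\delta_a,B}$.
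Her payoff is thus a constant minus $\pi_a(p,r_p)$.
By Lemma~\ref{lem:safe}, $\pi_a(p,r_p)\ge\ell_a$, and the prescribed report attains equality.
So no deviation at a single turn is profitable.
\end{proof}

Reweighting preserves independence.
So a separated market with independent signals has an all-delay PBE whenever $D$ is jointly convex.

\section{Structure and Counterexamples}\label{sec:examples}
Below, a \emph{sign} is a uniform random variable in $\{-1,1\}$.
A smooth, strictly convex $G$ defines the scoring rule $S(p;q)=G(p)+\ip{\nabla G(p)}{q-p}$.

\subsection{Strong complements do not characterize delay}\label{sec:cw}
\begin{proposition}
There are distinguishable, strict, strong complements for which the Alice-Bob-Alice market has a PBE, and in every PBE Alice reveals information at the first turn.
There are also distinguishable signals that are not strong complements, yet for which every market has an all-delay PBE.
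\end{proposition}
\begin{proof}
Let $A,B$ be independent signs and $E=(A,B)$.
Describe a price by the means $x,y,z$ of $A$, $B$ and $AB$.
For an even polynomial $\psi$ with $\psi(0)=0$ and $\psi(1)=1$, let
\[ G=M(x^2+y^2)+(z-xy)^2+\psi(x)y^2. \]
Since $\partial^2G/\partial z^2=2$, the Hessian is positive definite on $\Delta_E$ once $M$ is large.
The signals are distinguishable, and a truthful report reveals the reporter's signal under any belief.
If $A'\preceq A$ has posterior mean $x$ and $B'\preceq B$ has posterior mean $y$, then
\[ \V(B\mid A')=M+\E\psi(x),\qquad \V(A\mid B')=M+\E y^2. \]

Take $\psi(x)=2x^4-x^2$.
Then $\psi(x)<1$ for $|x|<1$.
So each marginal value is strictly smaller after a garbling than after full disclosure, unless the garbling determines the signal.
These are strict, strong complements.
But $\psi$ has minimum $-1/8$, at $x=\pm1/2$.
By Theorem~\ref{thm:two} a PBE exists, and in every PBE Alice's first report moves the posterior mean of $A$ to $\pm1/2$.

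Now take $\psi(x)=3x^2-2x^4$.
Since $\psi(\pm\sqrt3/2)=9/8>1$, the signals are not strong complements.
Since $\psi\ge0$ on $[-1,1]$, the garbling $\bot$ minimizes both marginal values.
A market has at most two traders here, so Corollary~\ref{cor:two} gives an all-delay PBE.
\end{proof}

The first example contradicts Theorem~3.1.3 of \citet{CW}, whose proof uses the complements inequality with a garbling as the \emph{larger} signal.
The second contradicts their Theorem~3.1.4 for traders with disjoint bundles.\footnote{Without disjointness that theorem says nothing about complementarity, since two traders with the same signal race each other. Nor does it help to demand supermodularity on the whole lattice of garblings, the earlier definition mentioned in \citet[Section~2.2]{CW}. Two independent, nearly perfect noisy copies of any valuable signal violate it.}

\subsection{Distinguishability does not give transparency}
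The converses in \citet{CW} infer from distinguishability that Alice can decode Bob's report after she deviates.
That inference can fail, and the failure changes the equilibria.

\begin{proposition}\label{prop:threat}
Under the quadratic rule there are two Alice-Bob-Alice markets, each with distinguishable signals that are nondegenerate convex complements, with the following properties.
The first has a PBE in which Alice reveals information at the first turn and earns less than her all-delay payoff.
In the second every PBE is all-delay, but a BNE has the same kind of early revelation and loss.
\end{proposition}
\begin{proof}
Let $A,B$ be independent signs, and let $E\in\{-1,1\}$ have conditional mean $(AB+A/2+vB)/4$, with $v\in\{1/4,2\}$.
Describe a price by four times its mean, and scale the rule so that $D(q,p)=(q-p)^2$.
For both values of $v$ the signals are distinguishable.
When $B$ is believed to have mean $y$, the value of a garbling of $A$ is a nonnegative multiple of $(y+1/2)^2$.
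With the roles exchanged it is a multiple of $(x+v)^2$.
So the signals are nondegenerate convex complements.

If Bob believes that $A$ has mean $x$, he reports $x/2+(x+v)b$.
If Alice holds $a$, opens with $p$, and learns $b$, she earns
\[ pa-p^2+\tfrac54(a-x)^2. \]
Her all-delay payoff is $5/4$.
Let her instead open with $a/2$ with probability $3/5$, and with $-a/2$ otherwise.
The reports $\pm1/2$ lead to $x=\pm1/5$, and each of them pays both of her types $21/20$.

Let $v=1/4$.
After any other opening, let Bob believe $x=-1/4$.
He then reports $-1/8$ whatever his signal, and Alice earns at most $1/4+(5/8)^2<21/20$.
This is a PBE.

Let $v=2$.
Bob's posterior has the sign of $b$ under every belief, so every PBE is transparent, and all-delay by Theorem~\ref{thm:timing}.
But if Bob threatens to pass after any other opening, a deviation earns Alice at most $1/4$.
This gives the BNE.
\end{proof}

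So ``perfect'' cannot be replaced by ``Nash'' in Theorem~\ref{thm:delay}(ii), in contrast with Theorem~\ref{thm:rush}(ii).

\subsection{A market with no perfect Bayesian equilibrium}
\begin{theorem}\label{thm:none}
There are three independent, distinguishable signs and a smooth, strictly proper scoring rule for which the market Alice-Bob-Carol-Alice has no PBE.
This holds even if Bob and Carol may have arbitrary, different beliefs after a deviation.
\end{theorem}
The idea is that Alice's best leak leads to the one belief at which Bob's report hides his signal.
That changes what Carol reports, and with it Alice's incentives.

\begin{proof}
Let Alice, Bob and Carol hold independent signs $a,b,c$.
Embed the box $Q=[-1,1]\times[-\frac32,\frac32]\times[-1,1]^2$, with coordinates $(x,v,z,s)$, affinely in a simplex with five outcomes.
Let the posterior given all three signals be
\[ \bigl(a,\ b(a+\tfrac12),\ c,\ bc\bigr). \]
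The first three coordinates show that the signals are distinguishable.
Let
\begin{gather*}
 G=(1-z^2)G_0(x)+z^2(1-s^2)G_1(x)+5z^2s^2x^2+v^2+M(z^2+s^2),\\
 G_0(x)=6x^2-(x^2-\tfrac14)^2,\qquad G_1(x)=6x^{12}+x^2/100.
\end{gather*}
On $Q$, $\partial^2G/\partial x^2$ is a convex combination of $G_0''\ge1$, $G_1''\ge1/50$ and $10$.
So the Hessian is positive definite once $M$ is large.

Suppose there is a PBE.
Let $u(a)$ be the equilibrium expectation of $S(p^1,E)+S(p^4,E)-S(p^3,E)$ given $a$, which is Alice's payoff up to a term she cannot affect.
Extend $u$ affinely to $[-1,1]$.

\emph{A lower bound.}
Fix $x\in[-1,1]$ and let Alice open with $(x,0,0,0)$.
Average her payoffs over $a=\pm1$ with the probabilities that give $a$ mean $x$.
Her opening then scores $G_0(x)$.
Bob's report is a deterministic function of $b$, and Carol's report reveals $c$, whatever their beliefs.

If Bob's report reveals $b$, Alice learns everything.
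By properness Carol's report scores at most $G(x,b(x+\frac12),c,bc)$, so Alice's last trade earns at least $5(1-x^2)+(1-x^2)$.
If Bob's report does not depend on $b$, Carol's report scores at most $G(x,0,c,0)$.
Alice reports $(a,0,c,0)$ and earns at least $G_1(1)-G_1(x)\ge6(1-x^2)$.
In either case
\[ u(x)\ge G_0(x)+6(1-x^2)=6-(x^2-\tfrac14)^2. \]
Taking $x=\pm1/2$ and averaging gives $u(0)\ge6$.

\emph{The equilibrium path.}
Let $x$ now be the posterior mean of $a$ given Alice's equilibrium opening $p$.
Almost surely, each type that uses $p$ earns $u(a)$ from it.

Suppose $x=-1/2$ with positive probability.
Then both types use $p$, Bob's report does not depend on $b$, and Carol reports $(-\frac12,0,c,0)$.
So for both values of $a$,
\[ u(a)=S\bigl(p;(a,0,0,0)\bigr)+G_1(1)-G_1(-\tfrac12)-G_1'(-\tfrac12)(a+\tfrac12). \]
Average with equal weights and use properness:
\[ u(0)\le G_0(0)+G_1(1)-G_1(-\tfrac12)-\tfrac12G_1'(-\tfrac12)
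 =-\tfrac1{16}+6+\tfrac1{100}+\tfrac{66}{4096}+\tfrac1{400}<6. \]
This contradicts the lower bound.

So $x\ne-1/2$ almost surely.
Then Bob's report reveals $b$, and Carol reports $(x,b(x+\frac12),c,bc)$.
Alice's opening scores at most $G_0(x)$ and her last trade earns $6(1-x^2)$, so $u(x)\le6-(x^2-\frac14)^2$.
Since $\E x=0$, we have $\E u(x)=u(0)\ge6$.
This forces $x=1/2$ almost surely, which contradicts $\E x=0$.
\end{proof}

The proof places no restriction on Alice's equilibrium opening.
It therefore applies equally to any strictly proper extension of the rule to the whole simplex.

\section{Discussion, Conclusion, and Future Work}\label{sec:end}

\subsection{Contributions and discussion}
Rush and delay are governed by one kind of test.
In each case we ask whether a leak can push the marginal value of a signal below a benchmark.
For rush the benchmark is full disclosure by the earlier arrivals, and for delay it is silence from the later departures.
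If no leak can, the traders' guarantees exhaust the market's payout.
If some leak can, a market with at most four turns exhibits the failure.
This is why the condition for delay is not the reversal of the condition for rush.

\subsection{Future work}
Our results fall short in three places.

First, with three or more traders, statement (iii) of Theorems~\ref{thm:rush} and~\ref{thm:delay} concerns limits of approximate PBE.
We obtain exact PBE only under the hypotheses of Proposition~\ref{prop:many}.
The market of Theorem~\ref{thm:none} is not separated, and we do not know whether every separated market has a PBE.
Nor do we know whether strong substitutes alone imply an exact all-rush PBE.

Second, Theorem~\ref{thm:timing} gives a sufficient condition for uniqueness of the all-delay timing.
We have no necessary and sufficient one to match Theorem~\ref{thm:strict}.

Third, we do not describe the equilibrium payoffs of three or more traders with arbitrary signals.

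\appendix
\section{Other Related Work}\label{sec:related}

\paragraph{Information in markets.}
The mechanism is due to \citet{Hanson}.
\citet{Ost} shows that information about separable securities is eventually aggregated in any equilibrium of an infinite market.
For the log rule, \citet{C10} show that conditionally independent signals lead to a rush, and \citet{GZC} show that independent signals lead to delay.
These are the precedents for the results of \citet{CW} and for ours.
Theorem~\ref{thm:timing} and Proposition~\ref{prop:many} give versions of the delay result for general scoring rules.
\citet{KS23} rederive the log-rule results for Alice-Bob-Alice by information theory.
They and \citet{FNW} also show that, for substitutable signals, agreement among truthful agents implies accuracy.

\paragraph{The Alice-Bob-Alice market.}
\citet{KS18} introduced the version of this game in which Alice commits to a garbling, and showed that partial revelation can be optimal.
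\citet{ACWX} observed that the game is constant-sum once Bob's signal is revealed, and derived $\epsilon$-PBE from Alice's optimal commitment.
Our Lemma~\ref{lem:leak} builds on their deviation argument, and the case $T=3$ of Theorem~\ref{thm:two}(a) is essentially theirs.
So is the device, used in Lemma~\ref{lem:exist}, of hiding a signal in the low-order digits of a price.
For two signals, inequality \eqref{eq:comps} says that silence is an optimal commitment in their game.
What is new in Theorem~\ref{thm:two} is the treatment of every length and the exact equilibrium.

\paragraph{Tools.}
The correspondence between garblings and convex envelopes is from \citet{AM} and \citet{KG}.
Lemma~\ref{lem:safe} adapts an idea from the former: an uninformed player can defend a supporting hyperplane against every type of her opponent.
Signaling games with a continuum of actions were already known to lack equilibria in general \citep{Manelli}; Theorem~\ref{thm:none} shows that this happens for scoring-rule payoffs.
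Taking limits of approximate equilibria in response follows \citet{MR}.

\end{document}
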